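\documentclass[aps,pre,twocolumn,showkeys]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{statement}{Statement}

\begin{document}

\title{A THIRD TYPE OF PHASE SYNCHRONIZATION DESTRUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two types of destruction of chaotic phase synchronization are known
from simulations, both inherited from periodic oscillators. For small
detuning the attractor stays phase coherent, and for large detuning
its distance from the origin tends to zero. We prove that there is a
third type, in which this distance jumps to zero from a value close to
the amplitude of free oscillations. For a self-sustained oscillator
with chaotic forcing amplitude and detuning we obtain the exact
synchronization threshold and explicit conditions for each of the
three types. The third type survives small perturbations of the drive.
For a relay drive we show that its phase slips follow the eyelet law,
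so far associated with coherent attractors, and we find the constant
in this law.
\end{abstract}

\keywords{chaotic synchronization, phase synchronization, phase
coherence, intermittency}

\maketitle

\section*{Introduction}

Phase synchronization (PS), the locking of the phases of chaotic
oscillators whose amplitudes remain irregular, occurs in lasers,
electronic circuits, chemical reactions and living
systems~\cite{Book,Review}. The way this regime breaks down is closely
related to the phase coherence of the attractor, and it determines how
often phase slips occur near the PS
boundary~\cite{Eyelet,Rosa,Osipov}.

The accepted classification is due to Hramov, Koronovskii and
Kurovskaya~\cite{Two}. They replaced the scheme of Ref.~\cite{Osipov},
based on Lyapunov exponents, by two types found numerically in coupled
R\"ossler systems. For small detuning the attractor remains coherent,
and the slips show eyelet intermittency~\cite{Eyelet}. For large
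detuning a ring in the rotating plane reaches the origin, coherence is
lost, and the slips show ring intermittency~\cite{Ring}. Both
mechanisms were identified with those of a periodically forced
oscillator, and further types were expected only in more complex
systems. Later numerical studies of the slips~\cite{Ahn,Noise} have
worked with the same scenarios. Rigorous results are available on
related questions, namely on saddle-node crises in a chaotically
forced one-dimensional map~\cite{Ashwin} and on discontinuous changes
of invariant sets under bounded noise~\cite{Botts,Lamb}. They do not
address the loss of phase coherence at the PS boundary.

In this paper we show that a third type already occurs in the
amplitude equation used in Ref.~\cite{Two} to explain the first two,
as soon as the drive is chaotic. It starts with a saddle-node
bifurcation, yet coherence is lost, and it is lost by a jump.
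Consequently the detuning does not determine the type, and the loss of
coherence does not imply the ring mechanism. We also prove the
occurrence of the two known types in this equation. All results are
analytical.

The paper is organized as follows. Section~\ref{s:model} defines the
three types and gives the conditions for each.
Section~\ref{s:small} derives the two mechanisms acting at small
detuning, and Section~\ref{s:large} treats large detuning.
Section~\ref{s:robust} shows that the third type is structurally
stable. Section~\ref{s:slips} deals with individual trajectories and
their phase slips. Section~\ref{s:concl} summarizes the results and
their limits.

\section{Destruction of phase synchronization in a chaotically driven
oscillator}
\label{s:model}

We consider the system
\begin{equation}
\begin{array}{l}
\dot\xi=f(\xi),\\[2pt]
\dot a=(1+i\Delta)a-|a|^2a+k,\\[2pt]
\Delta=\nu-\omega(\xi),\qquad k=\varepsilon s(\xi).
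\end{array}
\label{model}
\end{equation}
Here $a=x+iy=re^{i\phi}$ is the complex amplitude of the response in
the plane rotating with the phase of the drive, so that $\phi$ is the
phase difference. The chaotic variables $\xi$ govern the amplitude $s$
of the drive and the frequency fluctuations $\omega$ of both
oscillators. The parameters $\varepsilon$ and $\nu$ are the coupling
strength and the detuning. For constant $k$ and $\Delta$ this is the
truncated equation of Ref.~\cite{Two}, up to a reflection of the
plane. The functions $f$, $s$, $\omega$ are smooth, and we assume the
following.

(A1) $\xi$ belongs to a compact invariant set $X$ which is the limit
set of one of its orbits. Points with such orbits are then dense in
$X$, and we call them transitive.

(A2) $X$ contains an equilibrium or a periodic orbit $P$ on which
$s=1$ and $\omega=0$.

(A3) $1\le s\le\sigma=\max_X s$ and $|\Delta|\le\nu$.

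In other words, the drive has an unstable harmonic mode which is the
hardest one to lock to. Section~\ref{s:robust} relaxes (A2) and (A3).

We understand attractors in the sense of Conley and
Ruelle~\cite{Conley,Ruelle}. A compact invariant set $K$ is
\emph{attracting} if it uniformly attracts a neighborhood of itself.
Such a set is Lyapunov stable and has an open basin. Start the
response in phase with the drive, at $a=1$ and any fixed $\xi$. The
attractor $A_\varepsilon$ is the intersection of all attracting sets
whose basins contain this point; it is the set explored in the limit
of vanishing bounded noise. Every neighborhood of $A_\varepsilon$
contains one of these attracting sets, and it contains
$A_{\varepsilon'}$ for all $\varepsilon'$ close to $\varepsilon$.
Trajectories without any noise are considered in Sec.~\ref{s:slips}.

We say that PS holds if $\phi$ has a single-valued continuous branch
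near $A_\varepsilon$, so that the phase difference is bounded.
Following Ref.~\cite{Two}, we measure coherence by the distance from
the origin,
\begin{equation}
\rho(\varepsilon)=\min_{A_\varepsilon}|a|.
\end{equation}
By the properties just listed, PS holds on an open set of couplings
and $\rho$ is lower semicontinuous. Let PS hold just above
$\varepsilon_c$ and fail at $\varepsilon_c$, and put
$\rho_+=\liminf_{\varepsilon\downarrow\varepsilon_c}\rho(\varepsilon)$.
Since $\rho(\varepsilon_c)\le\rho_+$, exactly one of three cases
occurs.

(I) $\rho(\varepsilon_c)>0$. The attractor is coherent on both sides
of the boundary.

(II) $\rho_+=0$. The synchronized attractor approaches the origin.

(III) $\rho_+>0=\rho(\varepsilon_c)$. Coherence is lost by a jump.

Cases I and II are the two types of Ref.~\cite{Two}. The conditions
for the three cases involve the classical saddle-node curves of the
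periodically forced oscillator~\cite{Holmes},
\begin{equation}
k_\pm^2=\frac{2}{27}\left[1+9\nu^2\pm(1-3\nu^2)^{3/2}\right],
\label{kpm}
\end{equation}
and the constant $k_0=2/(3\sqrt3)$. We call an orbit segment in $X$ a
\emph{burst} if along it
\begin{equation}
\varepsilon s>k_+,\qquad \int(\varepsilon s-k_+)\,dt>1.1 .
\label{burst}
\end{equation}

\begin{statement}\label{st:small}
Let $0<\nu\le0.39$. Then PS holds, with $\rho\ge0.9$, for all
$\varepsilon>\varepsilon_c=k_-$, and it fails for all
$0<\varepsilon\le\varepsilon_c$.

(a) If $\varepsilon\sigma<k_0$, then $\rho\ge1/\sqrt3$. Hence the
destruction is of type I when $\sigma k_-<k_0$.

(b) If the drive has a burst at $\varepsilon=\varepsilon_c$, then
$\rho=0$ on an interval $(\varepsilon_b,\varepsilon_c]$. Hence the
destruction is of type III.
\end{statement}

\begin{statement}\label{st:large}
Let $\sigma^2<3/2$. There is a constant $C$ such that for all large
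$\nu$ the system has a PS boundary of type II with
$|\varepsilon_c-\nu/\sqrt3|\le C$. Moreover, $\rho=0$ throughout the
band
\begin{equation}
\nu/\sqrt{2+\sigma^2}+C<\varepsilon<\nu/\sqrt3-C.
\label{band}
\end{equation}
\end{statement}

The threshold in Statement~\ref{st:small} is exact for any depth and
any speed of the modulation. If $\sigma k_->k_+$, a burst exists
whenever the drive is slow enough. As $k_+=k_0+O(\nu^2)$, the two
conditions are then nearly complementary at small detuning.

For example, let $f$ be the classical Lorenz vector field multiplied
by a small constant, $X$ its attractor~\cite{Tucker}, $P$ the origin,
$\omega=0$ and
\begin{equation}
s=1+(\sigma-1)\,|\xi|^2/\max_X|\xi|^2 .
\label{lorenz}
\end{equation}
By Eq.~(\ref{kpm}), $k_-<\nu$, and the ratio $k_+/k_-$ decreases with
$\nu$. It is less than $2$ at $\nu=0.21$ and less than $1.21$ at
$\nu=0.38$. So for $\sigma=2$ we have type I for $\nu\le0.19$ and type
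III for $0.21\le\nu\le0.39$. For $\sigma=1.22$ a single drive shows
all three types: I for $\nu\le0.31$, III for $0.38\le\nu\le0.39$, and
II for large $\nu$. A harmonic drive ($\sigma=1$, $\omega=0$) gives
type I in the whole range $\nu\le0.39$.

\section{Mechanisms of phase synchronization destruction at small
detuning}
\label{s:small}

To prove Statement~\ref{st:small} we first construct a trapping
region, then describe the oscillator under constant forcing, and
finally combine the two. Large discs $r\le R_0$ are trapping, and all
regions below are understood to be cut off by such a disc.

The response equation gives
\begin{equation}
\begin{array}{l}
\dot x=(1-r^2)x-\Delta y+k,\\
\dot y=(1-r^2)y+\Delta x,\\
\dot r=r-r^3+k\cos\phi .
\end{array}
\label{xy}
\end{equation}
The key observation is that on a vertical line $x=-\beta<0$ the first
equation contains a complete square:
\begin{equation}
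\begin{array}{l}
\dot x=k-g(\beta,\Delta)+\beta\,(y-\Delta/2\beta)^2,\\[2pt]
g(\beta,\Delta)=\beta-\beta^3+\Delta^2/4\beta .
\end{array}
\label{square}
\end{equation}
Here $g(\beta,\Delta)\le g(\beta,\nu)$. The critical points of
$g(\cdot,\nu)$ are given by $\beta^2=(1\mp\sqrt{1-3\nu^2})/6$. The
smaller one, which we denote by $b$, is a local minimum, and
\begin{equation}
\nu^2=4b^2(1-3b^2),\quad g(b,\nu)=2b(1-2b^2)=k_- .
\end{equation}
The larger one gives $\max_{\beta\ge b}g(\beta,\nu)=k_+$. For
$\nu\le0.39$ we have $b<1/4$ and $k_-<k_0$. Also $g<0$ for
$\beta\ge1.1$, so every compact invariant set lies in $x>-1.1$.

Let $L$ be the half-axis $\{y=0,\ x\le0\}$, let $d$ be the distance
from $a$ to $L$, and put
\begin{equation}
\begin{array}{l}
D=\{x\ge-b,\ d\ge0.9\},\\
W=\{x\le-b\}\cup\{x\le0,\ |y|\le0.9\}.
\end{array}
\end{equation}
The next three facts hold for any time dependence of $k\ge0$ and
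$\Delta$ with $|\Delta|\le\nu$.

(F1) \emph{If $d=0.9$ and $x\ge-1/4$, then $\dot d>0$.} For $x\ge0$ we
have $d=r$ and $\dot r\ge r-r^3>0$. For $-1/4\le x\le0$ we have
$d=|y|$, and by Eq.~(\ref{xy})
\[
\dot d\ge0.9\,(1-0.81-1/16)-0.39/4>0 .
\]

(F2) \emph{If $k>k_-$, the flow crosses the boundary of $D$ strictly
inward.} This follows from (F1) and from Eq.~(\ref{square}) with
$\beta=b$. By continuity $D$ is forward invariant also when
$k\ge k_-$.

(F3) \emph{A trajectory which has $x>-1.1$ at the start of a burst is
not on $L$ at its end.} In the rectangle $-b\le x\le0$, $|y|\le0.9$ we
have $\partial\dot x/\partial x=1-3x^2-y^2>0$, so $\dot x\ge k-k_-$
there. With Eq.~(\ref{square}) this gives $\dot x\ge k-k_+$ in all of
$W$. Together with (F1), it shows that during a burst the flow crosses
the boundary of $W$ only outward. A trajectory ending on $L\subset W$
would thus have been in $W$ all the time. By Eq.~(\ref{burst}) it
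would end with $x>0$, which is impossible.

Now let $k$ be constant and $\Delta=\nu$. The bifurcations of this
system are well known~\cite{Holmes,Tutorial}, but we need several
global properties and derive them here. With $R=r^2$, the equilibria
obey $k^2=G(R)\equiv R[(1-R)^2+\nu^2]$, and
\begin{equation}
G(R)-k_-^2=(R-1+2b^2)^2(R-4b^2).
\label{cubic}
\end{equation}
The local maximum of $G$ equals $k_+^2$. The Jacobian at an
equilibrium has determinant $G'(R)$, and the divergence of the flow is
$2-4R$. Since $D$ is simply connected and the divergence is negative
in it, $D$ contains no cycle or homoclinic loop.

(F4) \emph{For $0<k<k_-$ every trajectory except the single
equilibrium tends to a cycle surrounding the origin.} By
Eq.~(\ref{cubic}) an equilibrium has $R<4b^2<1/3$, where $G'>0$. It is
therefore unique and repelling, and by the Poincar\'e--Bendixson
theorem every other trajectory tends to a cycle around it. The cycle
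cannot lie in the disc $R\le1/3$, where the divergence is positive.
Nor can it meet the boundary of this disc, where
$\dot r\ge k_0-k>0$. So it surrounds the disc.

(F5) \emph{For $k>k_+$ a stable equilibrium $a_s\in D$ attracts all
trajectories.} As in (F3), every trajectory leaves $W$ for good. In
the remaining half-disc $x>0$, $r<0.9$ we have $\dot r\ge0.19r$, so
the trajectory enters $D$. The equilibrium is unique and has
$R>1-2b^2$, hence it is stable, and $D$ contains no cycle.

(F6) \emph{For $k=k_-$ the point $a_*=-b+i\nu/2b$ is a nondegenerate
saddle-node which attracts all of $D$. Trajectories from the interior
of $D$ arrive along its center direction. Its outgoing separatrix goes
once around the origin and enters the interior of $D$.}

Indeed, the Jacobian at $a_*$ has rows $(0,0)$ and $(2\nu,8b^2-2)$.
Its null vector is $(1,m)$ with $m=\nu/(1-4b^2)$. Expanding $\dot x$
along this vector, we obtain the equation on the center manifold for
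$u=x+b$ and $\delta=k_--k$:
\begin{equation}
\dot u=-\delta-cu^2+\dots,\qquad
c=\frac{b(1-2b^2)(1-6b^2)}{(1-4b^2)^2},
\label{center}
\end{equation}
with $c>0$. The point $a_*$ is the only equilibrium in $D$, so it
attracts $D$. On its strong stable manifold $u=O((y-\nu/2b)^2)$, and
Eq.~(\ref{square}) gives $\dot x>0$ near $a_*$. Hence near $a_*$ this
manifold lies in $x<-b$, outside $D$.

The outgoing separatrix stays in $R>1/3$. It leaves in the direction
$-(1,m)$, so initially $\dot\phi=\nu-(k/r)\sin\phi$ is positive. At a
point other than $a_*$ where $\dot\phi=0$ we have $r\le k_-/\nu<1$
and, by Eq.~(\ref{cubic}),
\[
k^2\cos^2\phi=k^2-\nu^2R\le R(1-R)^2 .
\]
Thus $\dot r\ge0$, with equality only at $a_*$, and so
$\ddot\phi=\nu\dot r/r>0$. Therefore $\dot\phi$ remains positive. If
$\phi$ converges, the separatrix tends to an equilibrium, which must
be $a_*$. So $\phi$ gains at least $2\pi$. The separatrix crosses $L$
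transversally and reaches the positive real axis. From there it enters
the interior of $D$ as in (F5), since $\dot x>0$ on the segment $x=0$,
$|y|\le0.9$.

The last fact adapts Winfree's topological argument that strong
resetting implies a phaseless state~\cite{Winfree}.

(F7) \emph{Suppose the drive has a burst, and an attracting set $K$
contains, over some point of $X$, a loop winding around $a=0$. Then
$K$ contains a point with $a=0$.} If it does not, $K$ has a
neighborhood $V$ in which $a\ne0$ and $x>-1.1$. Keep the loop and
replace $\xi$ by a nearby transitive point. By Lyapunov stability the
loop stays in $V$ forever, so its winding number is conserved. But
conditions~(\ref{burst}) are open, and the transitive orbit eventually
passes through a burst. By (F3) the loop then misses $L$ and has
winding number zero, which is a contradiction.

We can now prove Statement~\ref{st:small}. For $\varepsilon>k_-$, by
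(F2), the region $X\times D$ is trapping and contains the initial
point. It misses $L$, so PS holds with $\rho\ge0.9$.

Let $\varepsilon<k_-$, and let $K$ be any nonempty attracting set. Its
basin contains a point with transitive $\xi$, so $K$ projects onto
$X$. The basin therefore contains an open set of values of $a$ over a
point of $P$. By (F4), $K$ meets $P\times\Gamma$ for some cycle
$\Gamma$ surrounding the origin. The flow on $P\times\Gamma$ is a
uniform rotation of a circle or a torus and has no proper attracting
subset. Hence
\begin{equation}
P\times\Gamma\subset K,
\label{PG}
\end{equation}
and PS fails. As PS is an open property, it fails at $\varepsilon=k_-$
too.

If $\varepsilon\sigma<k_0$, then $\dot r>0$ on the circle
$r=1/\sqrt3$, which proves (a). A burst at $\varepsilon_c$ remains a
burst for slightly smaller $\varepsilon$. For these couplings
Eq.~(\ref{PG}) and (F7) show that every attracting set meets $a=0$,
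and by compactness so does $A_\varepsilon$. Lower semicontinuity gives
$\rho(\varepsilon_c)=0$, which proves (b).

Thus types I and III start in the same way, with the unlocking of the
weakest unstable orbit, as in the picture of Ref.~\cite{Eyelet}. They
differ in what happens to a slip once it has started. A shallow
modulation lets it run around the origin. A burst catches it on the
way and pulls it through the origin.

\section{Phase synchronization destruction at large detuning}
\label{s:large}

To prove Statement~\ref{st:large} we show that the attractor is a
family of closed curves which move continuously with the coupling. Fix
$q_2$ with $1/3<q_2^2<1/(2\sigma^2)$, and put $\varepsilon=\nu q$ with
$1/2\le q\le q_2$. The variable $w=a-iqs$ obeys
\begin{equation}
\dot w=i\nu w+(1-i\omega)a-|a|^2a-iq\dot s ,
\end{equation}
where only the first term depends on $\nu$. Write
$w=e^{p+i\vartheta}$ and average over the fast angle. Explicitly, we
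subtract from $p$ and $\vartheta$ the $\vartheta$-antiderivatives of
the zero-mean parts of $\dot p$ and $\dot\vartheta$, divided by $\nu$.
Keeping the same letters for the new variables, we get
\begin{equation}
\begin{array}{l}
\dot p=1-2q^2s^2-e^{2p}+O(1/\nu),\\[2pt]
\dot\vartheta=\nu-\omega+O(1/\nu).
\end{array}
\label{avg}
\end{equation}
The remainders and their first derivatives in $p$ and $\vartheta$ are
$O(1/\nu)$ uniformly on the annulus $\mu\le e^{2p}\le2$, where
$\mu=(1-2q_2^2\sigma^2)/2$. For large $\nu$ this annulus is trapping
and contains the initial point.

In the annulus $\partial\dot p/\partial p\le-2\mu+O(1/\nu)$, while the
other three partial derivatives are $O(1/\nu)$. So the cone
$|dp|\le|d\vartheta|$ is invariant, and graphs $p=H(\vartheta)$ with
$|H'|\le1$ evolve into graphs of the same kind, according to
$H_t=\dot p-\dot\vartheta H'$. Where the difference of two such graphs
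is extremal their slopes coincide, so their distance decays at a rate
of at least $\mu$. The images of the two boundary circles thus
converge to each other uniformly in $\xi$ and $q$. It follows that the
maximal invariant set $M$ in the annulus has over each $\xi$ a single
closed curve $\Gamma_{\xi,q}$, which depends continuously on
$(\xi,q)$.

Any nonempty attracting set $K\subset M$ contains the curves over $P$,
by the argument leading to Eq.~(\ref{PG}). The curve over a transitive
point close to $P$ therefore stays forever in any prescribed
neighborhood of $K$. Its images are dense in $M$, so $K=M$. Hence
$A_\varepsilon=M$, and $\rho$ is a continuous function of $q$.

At the extrema of $p$ on an invariant set we have $\dot p=0$.
Equation~(\ref{avg}) then gives
\begin{equation}
|a-iqs|\le\sqrt{1-2q^2}+O(1/\nu)\quad\mbox{on }M,
\label{radius}
\end{equation}
with equality, to the same accuracy, over $P$. For a suitable $C$ and
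$q>1/\sqrt3+C/\nu$ the set $M$ lies in $y>0$, and PS holds. For
$q<1/\sqrt3-C/\nu$ the curves over $P$ surround the origin. So there
is a largest $q_c$ with $\rho=0$, and $|q_c-1/\sqrt3|\le C/\nu$. As
$q$ decreases from $q_2$ toward $q_c$, the curves move without meeting
the origin, and the branch of $\phi$ continues with them. Hence PS
holds on $(q_c,q_2]$ and $\rho\to0$ as $q\downarrow q_c$. This is
type II.

In the band~(\ref{band}) the curves over $P$ surround the origin. By
Eq.~(\ref{radius}), a curve over a point with $s=\sigma$ does not.
Since $X$ is connected, some curve passes through the origin, and
$\rho=0$.

Thus the ring mechanism and the incoherent band seen numerically in
Ref.~\cite{Two} are both established for system~(\ref{model}).

\section{The third type of destruction for perturbed chaotic drives}
\label{s:robust}

Assumptions (A2) and (A3) are not preserved by perturbations, so one
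might suspect that the jump of $\rho$ is due to them. We now show that
it is not.

\begin{statement}\label{st:robust}
In the setting of Statement~\ref{st:small}(b), let $\nu<0.39$ and let
$P$ be hyperbolic. Assume that $|\Delta|\le\nu$ and
$s-1\ge c_0\,\mathrm{dist}(\xi,P)^2$, $c_0>0$, in a neighborhood of
$X$. Perturb $f$, $s$, $\omega$ slightly in the $C^4$ norm. Suppose
that the new flow has a set $\tilde X$ which satisfies (A1), is close
to $X$ in the Hausdorff distance, and contains the continuation
$\tilde P$ of $P$. Then the new system has a PS boundary
$\tilde\varepsilon_c$ of type III near $k_-$, with $\rho_+\ge0.9$.
\end{statement}

The assumption on $\tilde X$ holds for all small perturbations if $X$
is a hyperbolic attractor or the Lorenz
attractor~\cite{Tucker,Araujo}. In particular, the statement applies
to example~(\ref{lorenz}).

The proof replaces the plane $x=-b$ by a slightly bent surface. At
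$\varepsilon=k_-$ the unperturbed system has the saddle-node orbit
$O=P\times\{a_*\}$. By Eq.~(\ref{square}), the flux through $x=-b$ is
\begin{equation}
\Phi_0=k_-(s-1)+\frac{\nu^2-\Delta^2}{4b}
+b\Big(y-\frac{\Delta}{2b}\Big)^2 .
\end{equation}
It vanishes only on $O$, where it has a minimum that is nondegenerate
in the transverse directions. Since $\dot x$ has zero differential on
$O$, the hyperplanes $dx=0$ are invariant under the linearized flow
along $O$. They are complementary to the center direction.

By Eq.~(\ref{center}) and the hyperbolicity of $P$, the bifurcation is
nondegenerate. So the new system has a saddle-node orbit $\tilde O$
over $\tilde P$ at some $\tilde\varepsilon_c$ near $k_-$. The zero
eigenvalue (or the unit multiplier of the return map) is simple, so
the invariant hyperplanes persist as well. Choose a function
$B(\xi,y)$, close to $b$ in $C^3$, such that the surface $x=-B$
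contains $\tilde O$ and is tangent to these hyperplanes along it.

Let $\Phi=d(x+B)/dt$ on this surface. It vanishes on $\tilde O$. For a
vector $v(t)$ carried by the linearized flow within the hyperplanes,
the derivative of $x+B$ along $v(t)$ is identically zero.
Differentiating in time shows that $d\Phi=0$ on $\tilde O$. As $\Phi$
is $C^2$-close to $\Phi_0$, we conclude that $\Phi\ge0$ everywhere.
Raising the coupling adds $(\varepsilon-\tilde\varepsilon_c)s>0$ to
$\Phi$. Together with (F1), this shows that
\[
\tilde D=\{x\ge-B,\ d\ge0.9\}
\]
is trapping just above $\tilde\varepsilon_c$ and forward invariant at
$\tilde\varepsilon_c$. So PS holds just above $\tilde\varepsilon_c$,
with $\rho\ge0.9$.

Now let $\varepsilon=\tilde\varepsilon_c$, and let $K$ be an
attracting set whose basin contains the initial point. The basin also
contains a point of $\tilde D$ with transitive $\xi$, so $K$ has a
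point of $\tilde D$ over $\tilde P$. By (F6) and continuous dependence
on the perturbation, every such point comes close to $\tilde O$. It
cannot leave along the outgoing separatrix, which starts outside
$\tilde D$, so it converges to $\tilde O$. Thus $K$ contains
$\tilde O$ and, being Lyapunov stable, the separatrix as well.

Over a fixed point of $\tilde P$ the separatrix is a curve. It follows
the unperturbed one around the origin into $\tilde D$ and then returns
to $\tilde O$, forming a loop of winding number one. The burst
persists, with $\max|\Delta|$ in place of $\nu$. Hence (F7) gives
$\rho(\tilde\varepsilon_c)=0$, and the proof is complete.

Thus the third type occurs for an open set of smooth chaotic drives,
which need not have any harmonic mode. If $P$ is an equilibrium, (F4)
still applies over $\tilde P$, and $\rho=0$ on a whole interval below
$\tilde\varepsilon_c$.

\section{Phase slips near the boundary of the third type}
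\label{s:slips}

Let us now turn to what is seen along a single noiseless trajectory.
We take $\omega=0$ and a relay drive generated by the chaotic map
\begin{equation}
\xi_{n+1}=3\xi_n \bmod 1 .
\end{equation}
If the digit $\lfloor3\xi_n\rfloor$ is $0$ or $1$, the amplitude is
held at $s=1$ for a time $T_0$ or $T_1$, respectively (a weak block).
If it is $2$, the amplitude is held at $s=\sigma$ for a time $T_2$ (a
strong block). The ratio $T_0/T_1$ is irrational. For $\xi_0$ drawn
uniformly the digits are independent and equiprobable. Define
$\lambda>0$ by
\begin{equation}
e^{\lambda T_0}+e^{\lambda T_1}=3 .
\label{lambda}
\end{equation}
Since $\dot y=\nu x$ on $L$, all crossings of $L$ have the same sense.
The number $N(t)$ of visits to $L$ therefore counts the phase slips.

\begin{statement}\label{st:slips}
Let $0<\nu\le0.39$ and $\sigma k_->k_+$. The following holds for
almost every $\xi_0$ and every $a(0)$.

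(a) If $\varepsilon>k_-$, then $N(t)$ is bounded and
$\liminf_{t\to\infty}|a|\ge0.9$.

(b) If $k_+/\sigma<\varepsilon<k_-$, then
$\liminf_{t\to\infty}|a|=0$.

(c) For any $\eta>0$ and all small enough $\delta=k_--\varepsilon>0$,
the lower and upper limits of $N(t)/t$ lie between the two numbers
\begin{equation}
\exp\left[-(1\pm\eta)\,\frac{\pi\lambda}{\sqrt{c\,\delta}}\right],
\label{law}
\end{equation}
where $c$ is given by Eq.~(\ref{center}).
\end{statement}

Almost surely every finite word of digits occurs infinitely often. By
(F5) a long run of strong blocks brings the response into $D$, and
(F2) gives (a).

For (b), start the weak flow at $a_s$. By (F4) it tends to a cycle
$\Gamma$ around the origin. By (F5) the strong flow shrinks $\Gamma$
to $a_s\ne0$, so it carries some point $z\in\Gamma$ through the
origin. At least one $T_j$, $j=0,1$, is incommensurate with the period
of $\Gamma$. The limit points of the weak trajectory sampled at times
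$nT_j$ form a closed set invariant under an irrational rotation of
$\Gamma$, so they include $z$. Hence a word $2^{n_1}j^{n_2}2^{n_3}$
with suitable $n_2$, $n_3$ and large $n_1$ brings every state of the
trapping disc as close to the origin as we wish. This proves (b).

For (c), put $\tau=\pi/\sqrt{c\delta}$. By (F2) and (F5) we can choose
a neighborhood $D^+$ of $D$ and a compact set $E$ in the interior of
$D$ with two properties, valid for all small $\delta$. One strong
block maps $D^+$ into $E$ without a visit to $L$. A fixed word of
strong blocks, which we call the reset, maps the whole trapping disc
into $E$.

By (F6), weak trajectories starting in $E$ reach the incoming side of
the bottleneck~(\ref{center}) in a bounded time. The standard passage
time through it is
\[
(1+o(1))\int_{-\infty}^{\infty}\frac{du}{\delta+cu^2}=(1+o(1))\,\tau .
\]
After that they follow the separatrix across $L$ in a bounded time.
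So, for small $\delta$, they stay in $D^+$ up to the time
$(1-\eta/2)\tau$, and they have slipped by the time $(1+\eta/2)\tau$.

The probability $Q(t)$ that a weak run lasts at least $t$ satisfies
$3Q(t)=Q(t-T_0)+Q(t-T_1)$ for $t>0$, with $Q=1$ for $t\le0$. Induction
and Eq.~(\ref{lambda}) give
\begin{equation}
e^{-\lambda(t+\max(T_0,T_1))}\le Q(t)\le e^{-\lambda t}.
\end{equation}
Each reset followed by a weak run longer than $(1+\eta/2)\tau$
produces a slip. The ergodic theorem then gives the lower bound in
(c), with constant factors absorbed by the remaining $\eta/2$.

Conversely, after the first reset a slip can occur only between the
moment when a weak run reaches the length $(1-\eta/2)\tau$ and the end
of the next reset. The mean length of this interval is bounded
independently of $\delta$, because the future digits are independent
of the past. Between two visits to $L$ the trajectory must cross the
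imaginary axis to the left, which requires $y\ge\varepsilon/\nu$. As
its speed is bounded, successive slips are separated by a fixed
minimal time. The ergodic theorem now gives the upper bound.

The form $\ln(N/t)\propto-\delta^{-1/2}$ is the eyelet law, derived
heuristically in Refs.~\cite{Grebogi,Eyelet}. For ring intermittency,
by contrast, the slip probability was found to be linear in
$\delta$~\cite{Ring}. Thus at the boundary of the third type the
attractor loses coherence, as in the second type of Ref.~\cite{Two},
while the slips follow the law ascribed there to the first.

\section{Conclusion}
\label{s:concl}

In terms of the coherence measure, PS can be destroyed in exactly
three ways, and we have proved that all three occur in a chaotically
driven oscillator. For detunings up to $0.39$ the threshold coincides
exactly with the saddle-node curve of the weakest mode of the drive.
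At this threshold a shallow modulation preserves coherence, whereas a
deep and sufficiently slow one makes the distance from the origin jump
from at least $0.9$ to zero. The jump is structurally stable, and for
a relay drive it occurs on almost every trajectory. The type of
destruction therefore depends on the modulation of the drive as well
as on the detuning, and it cannot be inferred from the periodically
forced oscillator alone.

The proofs concern the unidirectionally coupled
system~(\ref{model}). They do not decide whether the third type occurs
in the R\"ossler systems of Ref.~\cite{Two}. They also leave open the
intermediate detunings, and the modulations that satisfy neither
condition of Statement~\ref{st:small}. The results suggest where to
look in experiments: at moderate detuning, with a drive whose
amplitude is deeply and slowly modulated, eyelet intermittency should
appear together with near-vanishing of the response amplitude.

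\begin{thebibliography}{99}

\bibitem{Book} A. Pikovsky, M. Rosenblum, and J. Kurths,
\emph{Synchronization: A Universal Concept in Nonlinear Sciences}
(Cambridge University Press, 2001).

\bibitem{Review} S. Boccaletti, J. Kurths, G. Osipov, D. L.
Valladares, and C. S. Zhou, Phys. Rep. \textbf{366}, 1 (2002).

\bibitem{Eyelet} A. Pikovsky, G. Osipov, M. Rosenblum, M. Zaks, and
J. Kurths, Phys. Rev. Lett. \textbf{79}, 47 (1997).

\bibitem{Rosa} E. Rosa, E. Ott, and M. H. Hess, Phys. Rev. Lett.
\textbf{80}, 1642 (1998).

\bibitem{Osipov} G. V. Osipov, B. Hu, C. Zhou, M. V. Ivanchenko, and
J. Kurths, Phys. Rev. Lett. \textbf{91}, 024101 (2003).

\bibitem{Two} A. E. Hramov, A. A. Koronovskii, and M. K. Kurovskaya,
Phys. Rev. E \textbf{75}, 036205 (2007); arXiv:nlin/0703046.

\bibitem{Ring} A. E. Hramov, A. A. Koronovskii, M. K. Kurovskaya, and
S. Boccaletti, Phys. Rev. Lett. \textbf{97}, 114101 (2006).

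\bibitem{Ahn} S. Ahn, C. Park, and L. L. Rubchinsky, Phys. Rev. E
\textbf{84}, 016201 (2011).

\bibitem{Noise} A. E. Hramov \emph{et al.}, \emph{Type-I intermittency
with noise versus eyelet intermittency}, arXiv:1302.4082.

\bibitem{Ashwin} P. Ashwin, J. Newman, and R. R\"omer,
\emph{Contrasting chaotic and stochastic forcing: tipping windows and
attractor crises}, arXiv:2405.11680.

\bibitem{Botts} R. T. Botts, A. J. Homburg, and T. R. Young, \emph{The
Hopf bifurcation with bounded noise}, arXiv:1108.4053.

\bibitem{Lamb} J. S. W. Lamb, M. Rasmussen, and C. S. Rodrigues,
\emph{Topological bifurcations of minimal invariant sets for
set-valued dynamical systems}, arXiv:1105.5018.

\bibitem{Conley} C. Conley, \emph{Isolated Invariant Sets and the
Morse Index} (American Mathematical Society, 1978).

\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. \textbf{82}, 137
(1981).

\bibitem{Holmes} P. J. Holmes and D. A. Rand, Q. Appl. Math.
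\textbf{35}, 495 (1978).

\bibitem{Tucker} W. Tucker, Found. Comput. Math. \textbf{2}, 53
(2002).

\bibitem{Tutorial} A. Pikovsky, M. Rosenblum, and J. Kurths, Int. J.
Bifurcation Chaos \textbf{10}, 2291 (2000).

\bibitem{Winfree} A. T. Winfree, \emph{The Geometry of Biological
Time} (Springer, 1980).

\bibitem{Araujo} V. Ara\'ujo and M. J. Pacifico,
\emph{Three-Dimensional Flows} (Springer, 2010).

\bibitem{Grebogi} C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev.
Lett. \textbf{50}, 935 (1983).

\end{thebibliography}

\end{document}
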